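\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\frt{\mathfrak{t}}
\def\DD{\mathbb{D}}
\def\de{\partial}
\def\gr{{\mathrm{Gr}}}
\def\DR{\mathrm{DR}}

\begin{document}

\title[The minimal exponent criterion for $k$-rationality]{A short proof of the minimal exponent criterion for $k$-rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}


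\begin{abstract}
Chen, Dirks, and Musta\c{t}\u{a} proved that a local complete intersection of pure codimension $r$ in a smooth complex variety has $k$-rational singularities precisely when its minimal exponent exceeds $k+r$. We give a simpler proof of this theorem. Each of the two conditions is shown to be equivalent to the surjectivity, in filtration degree $k$, of one explicit morphism of filtered $\cD$-modules. For the numerical condition this is a Nakayama-type argument, and for the geometric one it comes from Grothendieck duality. The proof does not involve weight filtrations, duality for Hodge modules, or $k$-Du Bois singularities, and it does not assume the case of hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Saito \cite{Sai93}, a hypersurface in a smooth complex variety has rational singularities exactly when its minimal exponent is larger than $1$. Larger values of this invariant detect the refinements of rationality introduced by Friedman and Laza (see \cite{FL} and \cite{MP25}). To define these, let $Z$ be a complex variety with singular locus $S$. Choose a resolution $\mu\colon\widetilde{Z}\to Z$ that is an isomorphism over $Z\smallsetminus S$ and for which $E=\mu^{-1}(S)_{\rm red}$ is a simple normal crossing divisor. Given an integer $k\geq 0$, one says that $Z$ has \emph{$k$-rational singularities} when pull-back of forms gives an isomorphism
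\begin{equation}\label{eq_can}
\Omega_Z^p\longrightarrow\R\mu_*\Omega^p_{\widetilde{Z}}(\log E)
\end{equation}
for every $p$ with $0\leq p\leq k$.

The minimal exponent $\widetilde{\alpha}(Z)$ was extended from hypersurfaces to local complete intersections by Chen, Dirks, Musta\c{t}\u{a}, and Olano \cite{CDMO}, using the Kashiwara--Malgrange $V$-filtration. The purpose of this note is to give a simple proof of the following result of Chen, Dirks, and Musta\c{t}\u{a} \cite[Theorem~1.1]{CDM}.

\begin{thm}\label{thm_main}
Let $X$ be a smooth, irreducible complex variety, let $Z\subseteq X$ be a closed subvariety that is a local complete intersection of pure codimension $r$, and let $k\geq 0$ be an integer. The singularities of $Z$ are $k$-rational if and only if $\widetilde{\alpha}(Z)>k+r$.
\end{thm}

For $r=1$, the theorem is due to Saito \cite[Appendix]{FL} and to Musta\c{t}\u{a} and Popa \cite{MP25}. The proof of the general case in \cite{CDM} passes through the $k$-Du Bois property and measures the gap between this property and $k$-rationality by weights. It relies on the numerical characterization of $k$-Du Bois singularities (\cite[Theorem~F]{MP22} and \cite[Theorem~1.3]{CDMO}) and on the fact that $k$-rational implies $k$-Du Bois (\cite{FL}, \cite{MP25}). It also uses duality and polarizations for Hodge modules, and the theorems of Chen and Dirks \cite[Theorems~1.1 and 1.2]{CD} relating the $V$-filtration in higher codimension to the Hodge and weight filtrations.

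None of these results is assumed here. Suppose that $Z$ is defined by $f_1,\ldots,f_r$, and let $B$ be the direct image of the $\cD_X$-module $\cO_X$ under the graph embedding in $X\times\A^r$. If $t_1,\ldots,t_r$ are the coordinates on $\A^r$, the identity of $B$ induces a morphism
$$\rho\colon K=\frac{\{b\in B\mid \de_{t_i}b\in V^{>r-1}B\ \text{for all}\ i\}}{V^{>r}B}\longrightarrow M=\frac{B}{(t_1,\ldots,t_r)B}.$$
We filter both sides by the order in $\de_{t_1},\ldots,\de_{t_r}$. A few lines, in the manner of Nakayama's lemma, show that $\widetilde{\alpha}(Z)>k+r$ if and only if $F_k\rho$ is surjective, and that $F_p\rho$ is then bijective for all $p\leq k$. On the other hand, the graded de Rham complexes of $K$ are the pieces of the Du Bois complex of $Z$, while those of $M$ are Koszul complexes. In the relevant range, their Grothendieck duals are the two sides of (\ref{eq_can}), and the theorem follows. Hodge theory is needed only for the assertion about $K$.

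Several ingredients come from earlier work. A version of $\rho$, whose target is local cohomology with its Hodge filtration, occurs in the last step of the proof of \cite[Theorem~3.1]{CDM}, which in turn follows Saito's argument for hypersurfaces. The Koszul complexes were used to study $k$-Du Bois singularities in \cite{MOPW}, \cite{JKSY}, and \cite[Section~5.2]{MP22}. The fact that $K$ underlies the constant Hodge module of $Z$ is a special case of \cite[Theorem~1.2]{CD}. We prove this case directly by Verdier specialization, an idea that we take from the simplified treatment of that theorem by Chen, Dirks, and Saito \cite{CDS}. Our contribution is to compare $K$ directly with the elementary filtered module $M$, and to observe that the Nakayama argument applies with no prior hypothesis on the singularities. This is what removes both the $k$-Du Bois theory and the weights.

\medskip

\noindent{\bf Outline of the paper}. Section~\ref{section_background} fixes the notation and states the general results that we quote. In Section~\ref{section_constant} we construct $\rho$ and identify its source. The proof of Theorem~\ref{thm_main} is in Section~\ref{section_proof}.

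\section{Background material}\label{section_background}

Varieties are reduced schemes of finite type over $\C$, possibly reducible, and $\cD$-modules are left modules. Both conditions in Theorem~\ref{thm_main} are local. We therefore assume throughout that $X$ is affine, of dimension $n$, and that the ideal of $Z$ is generated by $f_1,\ldots,f_r\in\cO_X(X)$. We keep the notation $S$, $\mu$, $E$ from the Introduction and put
$$d=\dim Z=n-r\quad\text{and}\quad c=d-\dim S,$$
with $c=\infty$ if $Z$ is smooth. Since $Z$ is reduced, we have $c\geq 1$. Quasi-coherent sheaves on affine varieties are identified with their modules of global sections.

\subsection{$V$-filtrations}
Let $\iota\colon X\hookrightarrow X\times\A^r$ be the graph of $f=(f_1,\ldots,f_r)$, and put
$$B=\iota_+\cO_X=\bigoplus_{\beta\in\Z_{\geq 0}^r}\cO_X\de_t^{\beta}\delta,\qquad F_pB=\bigoplus_{|\beta|\leq p}\cO_X\de_t^{\beta}\delta.$$
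The module structure is determined by the relations $t_i\delta=f_i\delta$ and $D\delta=-\sum_iD(f_i)\de_{t_i}\delta$, for vector fields $D$ on $X$. Thus $t_i$ preserves $F_pB$. If $\xi_i$ is the symbol of $\de_{t_i}$, then $\gr^FB=\cO_X[\xi_1,\ldots,\xi_r]$, on which $t_i$ acts as $f_i$ and $D$ acts as $-\sum_iD(f_i)\xi_i$.

Write $\frt=(t_1,\ldots,t_r)$ and $\theta=\sum_it_i\de_{t_i}$. The \emph{$V$-filtration} $(V^{\lambda}B)_{\lambda\in\Q}$ is the unique decreasing, exhaustive, discrete, and left-continuous filtration with the following properties (see \cite[Section~1]{BMS} or \cite[Section~2]{CDMO}):
\begin{enumerate}
\item[(V1)] Each $V^{\lambda}B$ is a finitely generated module over $\cD_X\langle t_i,\,t_i\de_{t_j}\mid 1\leq i,j\leq r\rangle$.
\item[(V2)] We have $\de_{t_i}V^{\lambda}B\subseteq V^{\lambda-1}B$ and $\frt V^{\lambda}B\subseteq V^{\lambda+1}B$, and the second inclusion is an equality for $\lambda\gg 0$.
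\item[(V3)] The operator $\theta+r-\lambda$ is nilpotent on $\gr_V^{\lambda}B=V^{\lambda}B/V^{>\lambda}B$.
\end{enumerate}
The same conditions, with $r=1$, characterize the $V$-filtration along $Y\times\{0\}$ of the $\cD$-module underlying a mixed Hodge module on $Y\times\A^1$, for $Y$ smooth.

\subsection{The minimal exponent}
We recall the definition from \cite{CDMO}. If $\delta\notin V^rB$, then $\widetilde{\alpha}(Z)=\sup\{\lambda\mid\delta\in V^{\lambda}B\}$. If $\delta\in V^rB$, then $\widetilde{\alpha}(Z)$ is the supremum of the numbers $r-1+q+\gamma$, where $q\in\Z_{\geq 0}$ and $\gamma\in(0,1]\cap\Q$ satisfy $F_qB\subseteq V^{r-1+\gamma}B$. Hence for every integer $k\geq 0$ we have
\begin{equation}\label{eq_alpha}
\widetilde{\alpha}(Z)>k+r\quad\Longleftrightarrow\quad\delta\in V^rB\ \ \text{and}\ \ F_{k+1}B\subseteq V^{>r-1}B.
\end{equation}
If $Z$ is smooth, then $V^rB=B$ and $\widetilde{\alpha}(Z)=\infty$ (see \cite[Remark~4.15]{CDMO}).

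\subsection{Mixed Hodge modules}
Hodge modules on a closed subvariety of a smooth variety are regarded as Hodge modules on the ambient variety. The Hodge filtration of $\Q_X^H[n]$ jumps only at $0$, and the Tate twist $(m)$ replaces $F_p$ by $F_{p-m}$. With these conventions, $(B,F)$ underlies $\iota_*\Q_X^H[n](-r)$. We use the following basic facts from \cite{Sai88} and \cite{Sai90}.
\begin{enumerate}
\item[(H1)] Morphisms of mixed Hodge modules are strict for the Hodge filtration.
\item[(H2)] Let $g$ be a smooth morphism of smooth varieties, of relative dimension $e$. If $(\cN,F)$ underlies $N$, then $(g^*\cN,g^*F)$ underlies $g^*N[e]$.
\item[(H3)] If $T$ is a local complete intersection of pure dimension $e$, then $\Q_T[e]$ is perverse, so that $\Q_T^H[e]$ is a mixed Hodge module.
\item[(H4)] Let $Y$ be smooth, let $u$ be the coordinate on $\A^1$, and let $j$ be the inclusion of $\{u\neq 0\}$ in $Y\times\A^1$. If $(\cN,F)$ underlies a mixed Hodge module $N$ on $Y\times\A^1$, the unipotent nearby cycles $\psi_{u,1}N=\psi_{u,1}(j_*j^*N)$ form a mixed Hodge module on $Y$. Its $\cD$-module is $\gr_V^1\cN$, and $F_p\gr^1_V\cN$ is the image of $V^1\cN\cap j_*j^*F_p\cN$. The usual morphism of constructible complexes from the restriction to the nearby cycles lifts to a morphism $N\vert_{u=0}[-1]\to\psi_{u,1}N$. (See \cite[Sections~3.2 and 5.1]{Sai88} and \cite[2.24]{Sai90}.)
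\end{enumerate}

\subsection{The Du Bois complex}
For a filtered $\cD_X$-module $(\cN,F)$, we write $C_p(\cN)$ for the shifted graded de Rham complex $\gr^F_{p-n}\DR_X(\cN)[-p]$. When $F_{-1}\cN=0$, this is the complex of $\cO_X$-modules
\begin{equation}\label{eq_Cp}
C_p(\cN)=\big[\Omega_X^{n-p}\otimes\gr_0^F\cN\to\Omega_X^{n-p+1}\otimes\gr_1^F\cN\to\cdots\to\Omega_X^n\otimes\gr^F_p\cN\big],
\end{equation}
with terms in degrees $0,\ldots,p$.

We need two general facts about the graded pieces $\underline{\Omega}_Z^q$ of the Du Bois complex. The first is Saito's isomorphism $\underline{\Omega}_Z^q[-q]\simeq\gr^F_{-q}\DR_X(\Q_Z^H)$ in $D^b_{\rm coh}(X)$, a consequence of \cite[Theorem~4.2]{Sai00}. If $(\cQ,F)$ denotes the filtered $\cD_X$-module underlying $\Q_Z^H[d](-r)$, it reads
\begin{equation}\label{eq_Saito}
\underline{\Omega}_Z^{d-p}\simeq C_p(\cQ).
\end{equation}
The second is Steenbrink's exact triangle \cite[Proposition~3.3]{Ste}
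\begin{equation}\label{eq_triangle}
\R\mu_*\Omega^q_{\widetilde{Z}}(\log E)(-E)\longrightarrow\underline{\Omega}_Z^q\longrightarrow\underline{\Omega}_S^q\overset{+1}\longrightarrow.
\end{equation}
Here $\underline{\Omega}_S^q$ vanishes for $q>\dim S$, and it agrees with the sheaf $\Omega_S^q$ on the smooth locus of $S$ (see \cite[Section~7.3]{PS}).

\section{The constant Hodge module in terms of the $V$-filtration}\label{section_constant}

Consider the $\cD_X$-modules
$$A=\{b\in B\mid\de_{t_i}b\in V^{>r-1}B\ \text{for}\ 1\leq i\leq r\}\quad\text{and}\quad M=B/\frt B,$$
and let $F_pM$ be the image of $F_pB$.

\begin{lem}\label{lem_basic}
The following hold:
\begin{enumerate}
\item[(i)] $V^{>r}B\subseteq A\subseteq V^rB$. In particular, $\frt A\subseteq V^{>r}B\subseteq A$.
\item[(ii)] $V^{>r}B\subseteq\frt B$.
\item[(iii)] $F_pB\cap\frt B=\frt F_pB$ for all $p$. In particular, $\gr^FM=\cO_Z[\xi_1,\ldots,\xi_r]$.
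\end{enumerate}
\end{lem}

\begin{proof}
By (V3), the operator $\theta$ is invertible on $\gr_V^{\lambda}B$ for $\lambda\neq r$. If $b\in A$, then $\theta b\in V^{>r}B$, which forces $b\in V^rB$. The other inclusions in (i) follow from (V2).

For $\lambda>r$, the invertibility of $\theta$ gives $V^{\lambda}B\subseteq\frt B+V^{>\lambda}B$. Since the filtration is discrete and $V^{\lambda}B\subseteq\frt B$ for $\lambda\gg0$, we obtain (ii).

For (iii), let $b=\sum_it_ib_i\in F_pB$, with all $b_i\in F_qB$ for some $q>p$. The classes of the $b_i$ in the free $\cO_X$-module $\gr^F_qB$ satisfy $\sum_if_i\overline{b_i}=0$. As $Z$ is a complete intersection, this is a Koszul relation: there are $b_{ij}=-b_{ji}\in F_qB$ with $\overline{b_i}=\sum_jf_j\overline{b_{ij}}$. Replacing each $b_i$ by $b_i-\sum_jt_jb_{ij}$ does not change $b$ and lowers $q$. We repeat this until $q=p$.
\end{proof}

By (i), the quotient $K=A/V^{>r}B$ is the common kernel of the maps $\de_{t_i}\colon\gr^r_VB\to\gr_V^{r-1}B$. We give it the filtration induced from $\gr^r_VB$, so that $F_pK$ is the image of $A\cap F_pB$. By (ii), the inclusion $A\subseteq B$ induces a morphism of filtered $\cD_X$-modules
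$$\rho\colon (K,F)\to(M,F).$$

\begin{prop}\label{prop_K}
There is an isomorphism of filtered $\cD_X$-modules $(\cQ,F)\simeq(K,F)$. Hence $C_p(K)\simeq\underline{\Omega}_Z^{d-p}$ for all $p$.
\end{prop}

This is the special case of \cite[Theorem~1.2]{CD} mentioned in the Introduction. The first two steps below are standard properties of specialization (see \cite{BMS} and \cite{Ver}), which we verify for completeness. The resulting embedding of the constant module in the specialization also appears in \cite{Dir} and \cite{DOR}.

\begin{proof}
Let $Y=X\times\A^r$, with coordinates $z_1,\ldots,z_r$ on $\A^r$ and projection $\pi\colon Y\to X$. Let $\cX\subseteq Y\times\A^1$ be the deformation to the normal cone, defined by $f_i=uz_i$ for $1\leq i\leq r$. Its fiber over $u=0$ is $Z\times\A^r$, and the complement of this fiber is isomorphic to $X\times{\mathbf G}_m$. Thus $\cX$ is a complete intersection of dimension $n+1$. Applying (H4) to $N=\Q^H_{\cX}[n+1](-r)$, we get a morphism of mixed Hodge modules on $Y$
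$$\sigma\colon\Q^H_{Z\times\A^r}[n](-r)\longrightarrow\psi_{u,1}N.$$
By (H2), the $\cD$-module of the source is $\cQ[z]=\cQ\otimes_{\C}\C[z_1,\ldots,z_r]$, filtered by the $(F_p\cQ)[z]$.

\smallskip

\noindent{\bf Step 1. The target of $\sigma$}. The open subset $\cX\cap\{u\neq0\}$ is the inverse image of $\iota(X)$ under the smooth map $Y\times{\mathbf G}_m\to X\times\A^r$ given by $(x,z,u)\mapsto(x,uz)$. By (H2), the $\cD$-module of $j_*j^*N$ is $B[u^{\pm1}]$, and its Hodge filtration over $\{u\neq 0\}$ is given by the $(F_pB)[u^{\pm 1}]$. By the chain rule,
$$z_i\cdot bu^m=(t_ib)u^{m-1},\quad\de_{z_i}\cdot bu^m=(\de_{t_i}b)u^{m+1},\quad\de_u\cdot bu^m=\big((\theta+m)b\big)u^{m-1}.$$
We claim that its $V$-filtration along $u=0$ is
$$V^{\lambda}\big(B[u^{\pm1}]\big)=\bigoplus_{m\in\Z}(V^{\lambda+r-1-m}B)u^m.$$
Conditions (V2) and (V3) follow at once from the formulas above. For (V1), each summand is finitely generated over $\cD_X\langle uz_i,z_i\de_{z_j}\rangle$. Finitely many summands generate the others under $z_i$, $\de_{z_i}$, and $u$, because
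$$V^{\gamma+1}B=\frt V^{\gamma}B\ \ \text{for}\ \gamma\gg0\quad\text{and}\quad V^{\gamma-1}B=V^{\gamma}B+\sum_i\de_{t_i}V^{\gamma}B\ \ \text{for}\ \gamma\leq0.$$
The last equality holds since $\sum_i\de_{t_i}t_i=\theta+r$ is invertible on $V^{\gamma-1}B/V^{\gamma}B$. This proves the claim. By (H4), the $\cD$-module of $\psi_{u,1}N$ is therefore
$$\Psi=\bigoplus_{m\in\Z}(\gr_V^{r-m}B)u^m,$$
with the Hodge filtration induced on each summand by that of $B$. An element of the $m$-th summand that is killed by all $\de_{z_i}$ is killed by $\theta$, hence it is zero if $m\neq0$. The common kernel of the $\de_{z_i}$ on $\Psi$, with the induced filtration, is thus $(K,F)$.

\smallskip

\noindent{\bf Step 2. The morphism $\pi_*\sigma$ is an isomorphism}. By the Riemann--Hilbert correspondence, this can be checked on constructible complexes. Let $\cF=\psi_u\Q_{\cX}$ be the full, unshifted complex of nearby cycles. The natural map $\Q_{Z\times\A^r}\to\cF$ factors through the unipotent part, which is a direct summand. It is therefore enough to show that this map becomes an isomorphism after applying $\R\pi_*$.

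The action $a\cdot(x,z,u)=(x,az,a^{-1}u)$ of $\R_{>0}$ on $\cX$ shows that the cohomology sheaves of $\cF$ are constant along the rays in the fibers of $\pi$. For complexes with this property, $\R\pi_*$ is the restriction to the zero section \cite[Proposition~3.7.5]{KS}. So we only need to compute the stalk of $\cH^i(\cF)$ at $(x_0,0)$, for $x_0\in Z$. Choose local analytic coordinates on $X$ at $x_0$, and write $u=e^w$ and $z=f(x)/u$. By definition, the stalk is the direct limit, as $\epsilon\to0$, of the $i$-th cohomology of
$$\big\{(x,w)\in X\times\C\ \big\vert\ \|x-x_0\|<\epsilon,\ \ \|f(x)\|/\epsilon<|e^w|<\epsilon\big\}.$$
This open set projects with convex fibers onto
$$U_{\epsilon}=\{x\in X\mid\|x-x_0\|<\epsilon,\ \|f(x)\|<\epsilon^2\},$$
so the projection is a homotopy equivalence. The $U_{\epsilon}$ form a basis of neighborhoods of $x_0$ in $X$. Hence the limit consists of the constants if $i=0$ and vanishes otherwise, as required.

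\smallskip

\noindent{\bf Step 3. Conclusion}. The direct image $\pi_+$ is computed by the relative de Rham complex, so $\cH^{-r}\pi_+$ is the common kernel of the $\de_{z_i}$. By Steps 1 and 2, the map $\sigma\colon\cQ[z]\to\Psi$ restricts to an isomorphism $\cQ\to K$. It follows that $\sigma$ is injective, since a nonzero element of its kernel could be differentiated to a nonzero element of $\cQ\cap\ker(\sigma)$. By (H1), we have $\sigma^{-1}(F_p\Psi)=(F_p\cQ)[z]$, and so $\sigma(F_p\cQ)=F_pK$. The last assertion of the proposition now follows from (\ref{eq_Saito}).
\end{proof}

\section{Characterizations of $k$-rationality in terms of $\rho$}\label{section_proof}

Theorem~\ref{thm_main} is the equivalence of (a) and (d) in the next statement.

\begin{thm}\label{thm_equiv}
For an integer $k\geq0$, each of the following conditions implies the others:
\begin{enumerate}
\item[(a)] $\widetilde{\alpha}(Z)>k+r$;
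\item[(b)] $F_p\rho\colon F_pK\to F_pM$ is bijective for all $p\leq k$;
\item[(c)] $F_k\rho\colon F_kK\to F_kM$ is surjective;
\item[(d)] $Z$ has $k$-rational singularities.
\end{enumerate}
\end{thm}

We prepare the proof with two lemmas on coherent sheaves. Let $\DD=\R\cH om_{\cO_X}(-,\omega_X[r])$, an anti-equivalence of $D^b_{\rm coh}(X)$. By Grothendieck duality, on complexes of $\cO_Z$-modules it agrees with $\R\cH om_{\cO_Z}(-,\omega_Z)$, where $\omega_Z\simeq\omega_X\vert_Z$, and we have
\begin{equation}\label{eq_dual}
\DD\big(\R\mu_*\Omega^{d-p}_{\widetilde{Z}}(\log E)(-E)\big)\simeq\R\mu_*\Omega^p_{\widetilde{Z}}(\log E).
\end{equation}
The first lemma is the familiar Koszul resolution of $\Omega_Z^p$ (compare \cite[Section~5.2]{MP22}).

\begin{lem}\label{lem_Koszul}
If $0\leq p\leq c$, then $\DD\big(C_p(M)\big)\simeq\Omega_Z^p$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_basic}(iii), $C_p(M)$ is a graded piece of the Koszul complex $\Omega_X^{\bullet}\otimes\cO_Z[\xi_1,\ldots,\xi_r]$, whose differential is, up to sign, the wedge product with $\sum_i\xi_i\,df_i$. Its terms are locally free over $\cO_Z$. Hence $\DD\big(C_p(M)\big)$ is represented by $L=\cH om_{\cO_Z}\big(C_p(M),\omega_X\vert_Z\big)$, a complex of locally free $\cO_Z$-modules in degrees $-p,\ldots,0$. Up to sign, the last differential of $L$ is
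$$(\Omega_X^{p-1}\vert_Z)^{\oplus r}\to\Omega_X^p\vert_Z,\quad(\eta_1,\ldots,\eta_r)\mapsto\sum_idf_i\wedge\eta_i,$$
so $\cH^0(L)=\Omega_Z^p$.

Near a smooth point of $Z$, the $df_i$ are part of a basis of $\Omega_X^1$, and the Koszul complex is that of the sequence $\xi_1,\ldots,\xi_r,0,\ldots,0$. Its cohomology is then free over $\cO_Z$ and has degree $0$ in the $\xi_i$. It follows that $\bigoplus_{i<0}\cH^i(L)$ is supported on $S$. Suppose that this sheaf is nonzero, and localize at a generic point of its support. Since $Z$ is Cohen--Macaulay, we get a complex of free modules of length at most $p$, over a local ring of depth at least $c\geq p$, whose cohomology in negative degrees is nonzero and of finite length. This contradicts the acyclicity lemma of Peskine and Szpiro \cite[Lemma~20.11]{Eis}.
\end{proof}

The second lemma spares us from checking that our identifications are compatible with the morphism (\ref{eq_can}).

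\begin{lem}\label{lem_two_maps}
Suppose that $Z$ is normal, and let $\alpha,\beta\colon\Omega_Z^p\to\R\mu_*\Omega^p_{\widetilde{Z}}(\log E)$ be morphisms in $D^b_{\rm coh}(X)$ that are isomorphisms over $X\smallsetminus S$. If $\alpha$ is an isomorphism, then so is $\beta$.
\end{lem}

\begin{proof}
The sheaf $\cF=\Omega_Z^p\simeq\mu_*\Omega^p_{\widetilde{Z}}(\log E)$ is torsion-free on $Z$, and $e=\alpha^{-1}\beta$ is an endomorphism of $\cF$ that is invertible away from $S$. Since $Z$ is normal, $e$ extends to an automorphism of the reflexive hull $\cF^{\vee\vee}$. The chain $\cF\subseteq e^{-1}\cF\subseteq e^{-2}\cF\subseteq\cdots$ in this coherent sheaf stabilizes, so $e\cF=\cF$. Thus $e$ is an automorphism of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_equiv}]
We first show that (a), (b), and (c) are equivalent, and then that (b)$\Rightarrow$(d)$\Rightarrow$(c).

\smallskip

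\noindent{\bf Step 1. Equivalence of (a), (b), and (c)}. We have $F_{k+1}B=F_kB+\sum_i\de_{t_i}F_kB$ and $A\subseteq V^rB$. Therefore (\ref{eq_alpha}) says that (a) is equivalent to the inclusion
$$F_kB\subseteq A.$$
Suppose that this holds and let $p\leq k$. Both $F_pK$ and $F_pM$ are then quotients of $F_pB$, so $F_p\rho$ is surjective. It is injective because Lemma~\ref{lem_basic} gives
$$F_pB\cap\frt B=\frt F_pB\subseteq\frt A\subseteq V^{>r}B.$$
Hence (a) implies (b), and clearly (b) implies (c).

Suppose now that (c) holds. By Lemma~\ref{lem_basic}(iii), we have $F_kB\subseteq A+\frt F_kB$. Since $\frt A\subseteq A$, iterating gives
$$F_kB\subseteq A+\frt^mF_kB\quad\text{for all}\quad m\geq1.$$
The finitely generated $\cO_X$-module $F_kB$ lies in some $V^{\lambda}B$. For $m>r-\lambda$ we get $\frt^mF_kB\subseteq V^{>r}B\subseteq A$. Thus $F_kB\subseteq A$, which is (a).

\smallskip

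\noindent{\bf Step 2. A reformulation of $k$-rationality}. The triangle (\ref{eq_triangle}) and Proposition~\ref{prop_K} give, for every $p\geq 0$, a morphism
$$\varphi_p\colon\R\mu_*\Omega^{d-p}_{\widetilde{Z}}(\log E)(-E)\longrightarrow\underline{\Omega}_Z^{d-p}\simeq C_p(K)\xrightarrow{\ C_p(\rho)\ }C_p(M).$$
The first arrow is an isomorphism over $X\smallsetminus S$, and it is an isomorphism everywhere if $p<c$. The second arrow is also an isomorphism over $X\smallsetminus S$. Indeed, $K$ and $M$ are supported on $Z$, and near a smooth point of $Z$ condition (a), hence (b), holds for every $k$.

If $p\leq c$, then by (\ref{eq_dual}) and Lemma~\ref{lem_Koszul} we may view $\DD(\varphi_p)$ as a morphism
$$\DD(\varphi_p)\colon\Omega_Z^p\longrightarrow\R\mu_*\Omega^p_{\widetilde{Z}}(\log E).$$
Applying Lemma~\ref{lem_two_maps} to this morphism and to (\ref{eq_can}), in either order, we obtain:
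\begin{enumerate}
\item[$(*)$] If $Z$ is normal and $p\leq c$, then (\ref{eq_can}) is an isomorphism if and only if $\varphi_p$ is.
\end{enumerate}

\smallskip

\noindent{\bf Step 3. Condition (b) implies $c\geq k+1$}. We may assume that $k\geq1$ and $S\neq\emptyset$. Let $\cT^1$ be the cokernel of the Jacobian map $df\colon\cT_X\vert_Z\to\cO_Z^{\oplus r}$, a sheaf with support $S$. By (b) and the description of $C_k(M)$ as a Koszul complex, we have
\begin{equation}\label{eq_top}
\cH^k(\underline{\Omega}_Z^{d-k})\simeq\cH^k\big(C_k(M)\big)\simeq\omega_Z\otimes{\rm Sym}^k(\cT^1),
\end{equation}
and this sheaf is nonzero at every point of $S$.

Let $x$ be a general point of a component of $S$ of dimension $d-c$. Then $S$ is smooth at $x$, so $\cH^k(\underline{\Omega}_S^{d-k})_x=0$. It follows from (\ref{eq_triangle}) that $R^k\mu_*\Omega^{d-k}_{\widetilde{Z}}(\log E)(-E)$ is nonzero at $x$, and therefore
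$$k\leq\dim\mu^{-1}(x)\leq\dim E-(d-c)=c-1.$$

\smallskip

\noindent{\bf Step 4. Proof of (b)$\Rightarrow$(d)}. Let $p\leq k$. By Step 3 we have $p<c$, so both arrows defining $\varphi_p$ are isomorphisms. For $p=0$, dualizing gives an isomorphism of $\cO_Z$-modules $\cO_Z\simeq\mu_*\cO_{\widetilde{Z}}$. The normalization of $Z$ is thus finite and flat of degree $1$ over $Z$, which means that $Z$ is normal. Now $(*)$ gives (d).

\smallskip

\noindent{\bf Step 5. Proof of (d)$\Rightarrow$(c)}. We argue by induction on $k$. We first note that
$$c\geq k\quad\text{and}\quad F_p\rho\ \text{is bijective for}\ p\leq k-1.$$
This is trivial for $k=0$, since $F_{-1}K=F_{-1}M=0$. For $k\geq1$, the singularities of $Z$ are $(k-1)$-rational, so it follows from the inductive hypothesis and Steps 1 and 3.

The case $p=0$ of (\ref{eq_can}) shows that $Z$ is normal, hence $\varphi_k$ is an isomorphism by $(*)$. In particular, $C_k(\rho)$ is surjective on $\cH^k$. By (\ref{eq_Cp}), for $\cN=K$ and for $\cN=M$ we have an exact sequence
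$$\Omega_X^{n-1}\otimes\gr^F_{k-1}\cN\longrightarrow\omega_X\otimes\gr^F_k\cN\longrightarrow\cH^k\big(C_k(\cN)\big)\longrightarrow0.$$
Since $\rho$ induces surjections on the two outer terms, $\gr^F_k\rho$ is surjective. As $F_{k-1}\rho$ is surjective too, we obtain (c).
\end{proof}

\begin{rmk}
The argument also recovers two other results of \cite{CDM}. Formula (\ref{eq_top}) gives the non-vanishing of $\cH^k(\underline{\Omega}_Z^{d-k})$ along $S$ in \cite[Theorem~1.5]{CDM}.

Next, sending $h\de_t^{\beta}\delta$ to the class of $\beta!\,h/(f_1^{\beta_1+1}\cdots f_r^{\beta_r+1})$ identifies $(M,F)$ with the local cohomology $\cH^r_Z(\cO_X)$, endowed with its order filtration. By Lemma~\ref{lem_basic}(iii), $M$ has no nonzero sections supported on $S$. Hence $\rho$ factors through the intersection complex quotient of $K\simeq\cQ$, and maps it isomorphically onto the intersection complex submodule $W_{n+r}\cH^r_Z(\cO_X)$. Both underlie ${\rm IC}_Z\Q^H(-r)$, whose $\cD$-module automorphisms are given by one scalar for each irreducible component of $Z$. By (H1), we get $\rho(F_kK)=F_kW_{n+r}\cH^r_Z(\cO_X)$, where $F$ on the right is the Hodge filtration. The equivalence of (a) and (c) is therefore \cite[Theorem~1.4]{CDM}.
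\end{rmk}

\end{document}
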